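\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Strichartz estimates on generic tori of large dimension]{Long time Strichartz estimates on generic tori of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng, Germain, Guth and Rydin Myerson conjectured the sharp $L^p$ Strichartz estimate, on time intervals of any length, for a generic flat torus of dimension $d$. They treated $d=2$, $p\geq 8$. We prove their conjecture in every dimension for all real $p\geq 4\sqrt d+O(d^{1/4})$. For all $p\geq 10$ we prove it with one additional term. The proof combines Weyl sums, Siegel's mass formula and decoupling.
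\end{abstract}

\maketitle

\section{Introduction}

\subsection{The question}

After a linear change of variables, a solution of the linear Schr\"odinger equation on a flat torus, with frequencies at most $N$, takes the form
\begin{equation}\label{defu}
u(t,x)=\sum_{k\in\Z^d,\ |k|_\infty\leq N}\widehat f_k\, e\big(k\cdot x+tQ(k)\big),\qquad x\in\T^d=\R^d/\Z^d .
\end{equation}
Here $e(z)=e^{2\pi i z}$, and $Q(k)=k^TQk$ for a symmetric matrix $Q$ which describes the torus. We want to know how large $u$ can be in $L^p([0,T]\times\T^d)$. If $Q$ is rational, the flow is periodic and large $T$ brings nothing new. For a typical $Q$, a focused wave should need a very long time to focus again. Deng, Germain, Guth and Rydin Myerson made this precise as follows. Throughout, \emph{generic} means outside a set of Lebesgue measure zero.

\begin{conj}[\cite{DGGM}]\label{conj}
Let $d\geq2$ and $p\geq 2$. For generic positive definite $Q$, all $N,T\geq 1$ and all $\epsilon>0$,
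\begin{equation}\label{main}
\|u\|_{L^p([0,T]\times\T^d)}\lesssim N^\epsilon\Big[N^{\frac d2-\frac{d+2}p}+T^{\frac1p}\sum_{n=0}^dN^{\frac n2-\frac{n^2+2n}p}\Big]\|f\|_{L^2}.
\end{equation}
\end{conj}

The $n$-th term of the sum comes from data depending on $n$ variables. For $1\le n\le d-1$, it is the largest one when $4n+2\leq p\leq 4n+6$. The conjecture thus goes through $d+1$ regimes as $p$ increases.

\subsection{Background}

The case $T=1$ was raised by Bourgain~\cite{B} and settled on every torus by Bourgain and Demeter~\cite{BD}. For work on the factor $N^\epsilon$ in that case, see~\cite{KV,W,Y}. Long times were first considered by Deng, Germain and Guth~\cite{DGG}, who found the sharp bound on generic \emph{rectangular} tori for $p\geq 6$. Those tori form a null set, and they obey a different estimate.

In~\cite{DGGM}, Conjecture~\ref{conj} is obtained for $d=2$ and $p\geq8$, and the extension to $d>2$ is posed as a problem. Long time estimates on four-dimensional tori, with an application to the growth of Sobolev norms, appear in~\cite{four}. For general $d$, the two ends of the range of $p$ follow from published decoupling theorems. The range $p\leq 2+\frac4d$ is contained in~\cite{BD}. When $p\geq 4d+2$, the relevant time is $N^{d^2+d-2}$. By then $tQ$ has explored all symmetric matrices modulo $1$ at resolution $N^{-2}$, and one can apply~\cite{GOZZ}. In between, the orbit of $tQ$ occupies only a polynomially small part of that space.

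\subsection{Results}

\begin{thm}\label{thm1}
There is an absolute constant $C$ such that, for every $d\geq2$ and generic $Q$, the estimate~\eqref{main} holds for all real
$$
p\geq \min\big(4\sqrt d+Cd^{1/4},\ 4d+6\big).
$$
\end{thm}

This settles all but the first $(1+o(1))\sqrt d$ of the $d+1$ regimes. Apart from the easy range $p\ge 4d+6$, it is a consequence of the next statement.

\begin{thm}\label{thm2}
There is an absolute constant $C$ such that, for every $d\geq 2$, generic $Q$, all real $p\geq10$, all $N,T\geq1$ and all $\epsilon>0$,
$$
\|u\|_{L^p([0,T]\times\T^d)}\lesssim N^\epsilon\Big[N^{\frac d2-\frac{d+2}p}+T^{\frac1p}\sum_{n=0}^dN^{\frac n2-\frac{n^2+2n}p}+T^{\frac1p}N^{\frac{d+Cd^{3/4}}p}\Big]\|f\|_{L^2}.
$$
\end{thm}

For instance, if $p\geq 10$ is fixed and $d$ is large, the bound for $T=1$ persists up to $T=N^{d(p/2-2-o(1))}$. The conjectured time is $N^{d(p/2-1-o(1))}$.

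\begin{rem}
Both theorems hold for generic symmetric $Q$ of any signature, since positivity is never used. The set of $Q$ for which they hold is invariant under dilations, so one may also normalize $Q_{11}=1$ as in~\cite{DGGM}. By Proposition~\ref{lower}, the bound~\eqref{main} is optimal up to $N^\epsilon$.
\end{rem}

The proofs estimate the sets $\{|u|>\lambda\}$, by two different methods.

\subsubsection{The Weyl bound argument}
For large $\lambda$ we use the $TT^*$ method of~\cite{B}, in the form given in~\cite{DGGM}. Its input is a sharp mean value for maximal Weyl sums (Proposition~\ref{weyl}), which was proposed in~\cite[Section 1.4 and Appendix A]{DGGM}. The same critical exponent $2d+2$ occurs in the almost sure bounds of Marklof and Welsh~\cite{MW}. This method gives nothing for $\lambda<N^{d/4}$.

\subsubsection{The counting argument}
One cannot interpolate~\eqref{main} between even exponents, because the time at which its terms balance depends on $p$. Instead we discard the Fourier coefficients larger than $2/\lambda$, as in the Marcinkiewicz theorem, and estimate an even moment $2j+2$ \emph{smaller} than $p$. The truncation makes this lower moment sharp on the $n$-dimensional examples. It also leaves room for a crude count of the remaining frequencies.

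To each $(j+1)$-tuple of frequencies we attach a Gram matrix $G$. We must bound the number of tuples with a given $G$, and the number of $G$ for which $\operatorname{tr}(QG)$ lies in a given interval of length $1/T$.

For the first count we use Siegel's formula, as suggested in~\cite{DGGM} following~\cite{BD2}. The local densities are not bounded in our range, and we estimate them in terms of the elementary divisors of $G$.

For the second count we show that the matrices in a short interval lie in an affine subspace of small dimension. This extends an argument with triples from~\cite{DGGM}; averaging several conditions at once over $Q$ also appears in~\cite{V}. Counting the integer points of that subspace loses a power of $N$. In the critical cases we count their \emph{ranges} in the Grassmannian instead. This loses only a power of the height of the range, which Siegel's formula gives back.

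\subsection{Smaller exponents}
We do not prove the whole conjecture. In particular the case $d=2$, $4<p<8$ is untouched. The constant $C$ is large and we have not optimized it, so in small dimensions Theorem~\ref{thm1} only gives $p\geq4d+6$. The threshold $\sqrt d$ has a simple origin. Passing from an even exponent to $p$ can cost $N^{d}$ in $\|u\|_{L^p}^p$, while the conjecture allows about $N^{p^2/16}$.

\subsection{Notations}
\begin{itemize}
\item $A\lesssim B$ means $A\leq CB$, where $C$ may depend on $d$, $p$ and $Q$. We write $A\sim B$ if $A\lesssim B\lesssim A$, and $A\preceq B$ if $A\lesssim_\epsilon N^\epsilon B$ for all $\epsilon>0$.
\item $\|z\|$ is the distance from $z$ to $\Z$.
\item $\Sym_d$ is the space of symmetric matrices, $D=\frac{d(d+1)}2$ is its dimension, and $\langle Q,G\rangle=\operatorname{tr}(QG)$.
\item We may assume that $N\geq 2$ is a power of $2$, and that $Q$ lies in a fixed ball $\Omega\subset\Sym_d(\R)$. If $F_N\geq 0$ and $\int_\Omega F_N\,dQ\preceq1$, then $F_N(Q)\preceq 1$ for generic $Q$, by the Borel--Cantelli lemma.
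\end{itemize}

\section{The conjecture}

From now on we write
$$
p=2s+2,\qquad \phi=\phi(s)=\max_{0\leq n\leq d}n(s-n-1),
$$
the maximum being over integers. For $\|f\|_{L^2}=1$, the estimate~\eqref{main} is the case $\Phi=\phi$ of
\begin{equation}\label{goal}
\|u\|_{L^p([0,T]\times\T^d)}^p\preceq N^{ds-2}+TN^{\Phi}\qquad(T\geq1).
\end{equation}
Completing the square shows that, for $1\leq s\leq 2d+2$ and any $r$,
\begin{equation}\label{phi}
\frac{s(s-2)}4\leq\phi\leq\frac{(s-1)^2}4,\qquad \phi-r(s-r-1)\geq\Big(r-\frac{s-1}2\Big)^2-\frac14 .
\end{equation}

\subsection{Lower bounds}
The examples below are those of~\cite{DGGM}. The pigeonhole principle makes them rigorous for all $p$ and $T$.

\begin{prop}\label{lower}
For every $Q$, $p\geq2$ and $T\geq1$, there is $f$ with $\|f\|_{L^2}=1$ and $\|u\|^p_{L^p([0,T]\times\T^d)}\gtrsim N^{ds-2}+TN^\phi$.
\end{prop}

\begin{proof}
Let $\widehat f=N^{-n/2}$ on $\{1,\dots,N\}^n\times\{0\}$ and $\widehat f=0$ elsewhere, and let $c>0$ be small. If $\|tQ_{ik}\|\leq cN^{-2}$ and $|x_i|\leq c/N$ for all $i,k\leq n$, then $|u(t,x)|\geq N^{n/2}/2$. So $\|u(t)\|_{L^p}^p\gtrsim N^{ns}$ at these times.

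Cut $\T^{n(n+1)/2}$ into $O(N^{n(n+1)})$ cubes of side at most $cN^{-2}$. One of them contains $(tQ_{ik})_{i\le k\le n}$ for all $t$ in a set $I\subset[0,T]$ of measure $\gtrsim TN^{-n(n+1)}$. Fixing $t_0\in I$, the times $|t-t_0|$ with $t\in I$ satisfy our condition. This gives the term $TN^{n(s-n-1)}$. Taking $n=d$ and $t$ less than a small multiple of $N^{-2}$ gives the term $N^{ds-2}$.
\end{proof}

\subsection{Reduction to level sets}

\begin{prop}\label{ranges}
There is an absolute constant $d_0$ such that~\eqref{goal} holds for generic $Q$ in each of the following cases.
\begin{itemize}
\item[(A)] $d\geq2$, $\ s\geq2d+2$ and $\Phi=\phi$.
\item[(B)] $d\geq d_0$, $\ 1000\sqrt d\leq s<2d+2$ and $\Phi=\phi$.
\item[(C)] $d\geq d_0$, $\ 4\leq s\leq1000\sqrt d$ and $\Phi=\max(\phi,\,d+5020\,d^{3/4})$.
\end{itemize}
\end{prop}

This implies both theorems. Indeed, if $d<d_0$ and $s<2d+2$, the trivial bound $\|u\|_{L^p}^p\lesssim TN^{ds}$ gives Theorem~\ref{thm2} once $C$ is large. Next, if $s<2d+2$ and $s-2\geq2\sqrt d+Cd^{1/4}$, then $\phi\geq d+Cd^{3/4}$ by~\eqref{phi}. So Theorem~\ref{thm1} follows, with a larger constant.

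The exceptional set can be chosen independent of $p$. To see this, take the union of the exceptional sets for rational exponents $p'$, apply H\"older's inequality, and let $p'$ decrease to $p$.

To prove Proposition~\ref{ranges}, it is enough to consider
\begin{equation}\label{defT}
T=N^{ds-2-\Phi},
\end{equation}
which is at least $1$ in all three cases. Shorter intervals are contained in this one, and longer ones are covered by its translates. From now on $T$ has this value and $\|f\|_{L^2}=1$. Let
$$
E_\lambda=\{(t,x)\in[0,T]\times\T^d:\ |u(t,x)|>\lambda\}.
$$
Since $|u|\lesssim N^{d/2}$, it suffices to show that
\begin{equation}\label{level}
T^{-1}\lambda^p|E_\lambda|\preceq N^\Phi\qquad\text{for }\lambda^2=N^y,\quad 0\leq y\leq d.
\end{equation}

\section{Weyl sum estimates}

\subsection{Statement of the result}
For $X\in\Sym_d(\R)$ let
$$
K(X,x)=\sum_{|k|_\infty\leq N}e(k\cdot x+k^TXk),\qquad K^*(X)=\sup_x|K(X,x)|.
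$$

\begin{prop}\label{weyl}
For every $d\geq1$, $\displaystyle\int_{[0,1]^D}K^*(X)^{2d+2}\,dX\preceq N^{d(d+1)}$.
\end{prop}

The theorem of Guo and Zhang~\cite{GZ}, in degree two, states that for integers $q\geq1$
$$
\int_{[0,1]^D}\int_{\T^d}|K|^{2q}\,dx\,dX\preceq N^{dq}+\sum_{n=1}^dN^{(2q-1)n+d-n(n+2)}.
$$
For $q=d+2$ the right-hand side is $O(N^{d(d+2)})$. The proposition therefore follows from the next lemma.

\begin{lem}\label{flat}
For every $X$, $\ K^*(X)^{2d+2}\preceq N^{-d}\int_{\T^d}|K(X,x)|^{2d+4}\,dx$.
\end{lem}

\subsection{Proof of Lemma~\ref{flat}}
Write $|K(X,x)|^2=\sum_{|v|_\infty\leq2N}b_v\,e(v\cdot x)$. Then
$$
|b_v|=\prod_{i=1}^d\Big|\sum_{k\in I_i}e\big(2k(Xv)_i\big)\Big|,
$$
where $I_i$ is an interval of $2N+1-|v_i|$ integers. Let $\Theta$ be the number of $v$ with $|v|_\infty\leq N$ and $\|2(Xv)_i\|\leq\frac1{10N}$ for all $i$. These $v$ satisfy $|b_v|\gtrsim N^d$, so $\int|K|^4dx\gtrsim N^{2d}\Theta$.

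Now restrict $v$ to a cube of side $N$, and $2Xv \bmod 1$ to a cube of side $\frac1{10N}$. Taking differences, we see that at most $\Theta$ vectors remain. Since $|b_v|\lesssim\prod_i\min(N,\|2(Xv)_i\|^{-1})$, summing over the cubes gives
$$
K^*(X)^2\leq\sum_v|b_v|\lesssim (N\log N)^d\,\Theta\preceq N^{-d}\int|K|^4\,dx .
$$
Raise this to the power $d+1$, and apply Jensen's inequality for the probability measure $(2N+1)^{-d}|K|^2dx$. \qed

\section{From Weyl sum estimates to level set estimates}

\begin{prop}\label{high}
Let $s\geq4$. For generic $Q$ and $0\leq y\leq d$,
$$
T^{-1}\lambda^p|E_\lambda|\preceq N^\Phi+N^{d(s-d-1)+(2d+2-s)(d-y)}.
$$
\end{prop}

If $s\geq2d+2$, the last exponent is at most $d(s-d-1)\le\phi$. This proves case (A).

\begin{proof}
\underline{Step 1: the $TT^*$ argument.} Let $g=\mathbf 1_{E_\lambda}u/|u|$. By the Cauchy--Schwarz inequality in $k$,
$$
\lambda^2|E_\lambda|^2\leq\Big|\int u\overline g\Big|^2\leq\iint K\big((t-t')Q,x-x'\big)\overline{g(t,x)}g(t',x').
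$$
Let $J=\{|t|\leq T: K^*(tQ)>\lambda^2/2\}$. The region $t-t'\notin J$ contributes at most $\frac12\lambda^2|E_\lambda|^2$. Convolution with $K(X,\cdot)$ is a contraction on $L^2(\T^d)$, so the region $t-t'\in J$ contributes at most
$$
\iint\mathbf 1_J(t-t')\|g(t)\|_{L^2}\|g(t')\|_{L^2}\,dt\,dt'\leq|J|\,|E_\lambda|.
$$
Hence $\lambda^2|E_\lambda|\leq2|J|$.

\medskip\noindent
\underline{Step 2: the measure of $J$.} For $|t|\geq1$, periodicity and Proposition~\ref{weyl} give $\int_\Omega K^*(tQ)^{2d+2}dQ\preceq N^{d(d+1)}$. So for generic $Q$ we have $\int_{1\le|t|\le T}K^*(tQ)^{2d+2}dt\preceq TN^{d(d+1)}$, and
$$
|J\setminus[-1,1]|\preceq TN^{d(d+1)-(2d+2)y}.
$$
Let $K_1^*$ be the function $K^*$ in dimension one. Freezing $k_2,\dots,k_d$ shows that $K^*(tQ)\lesssim N^{d-1}K_1^*(tQ_{11})$. If $Q_{11}\neq0$, Proposition~\ref{weyl} in dimension one then gives
$$
|J\cap[-1,1]|\preceq N^{4(d-y)-2}\leq N^{s(d-y)-2}.
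$$
Multiply both bounds by $N^{sy}/T$ and use~\eqref{defT}.
\end{proof}

\section{Gram matrices and Siegel's formula}\label{gram}

\subsection{Statement of the results}
Fix an integer $j\geq3$. Let $S$ be the $j\times j$ matrix with diagonal entries $j$ and all other entries $-1$. It is positive definite. Put
\begin{gather*}
\G=\{Y^TSY:\ Y\in\Z^{j\times d},\ |Y|_\infty\leq2N\},\\ M(G)=\#\{Y\in\Z^{j\times d}:\ Y^TSY=G\}.
\end{gather*}

Let $G\in\G$ have rank $r\leq\min(j,d)$ and range $V$. Then $V$ is the row space of every $Y$ counted by $M(G)$. The \emph{height} $H(V)\ge 1$ is the covolume of $V\cap\Z^d$. Let the rows of $P$ be a basis of this lattice. Then $G=P^TG_0P$ for a positive definite $G_0\in\Sym_r(\Z)$, and
$$
M(G)=\#\{Y_0\in\Z^{j\times r}:\ Y_0^TSY_0=G_0\}.
$$
Let $\Delta=\det G_0$, let $g_1|g_2|\cdots|g_r$ be the elementary divisors of $G_0$, and let $g_0=1$. Define
$$
h_\ell=\frac{g_{r-\ell+1}}{g_{r-\ell}},\qquad Z_\ell=h_\ell^{\ell/2}\quad(1\leq\ell\leq r),\qquad Z_0=N^r\Delta^{-1/2}.
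$$
We have $\Delta=\prod h_\ell^\ell$. The product of the nonzero eigenvalues of $G$ equals $\Delta H(V)^2$ and is $O(N^{2r})$. Thus
\begin{equation}\label{Z}
Z_0Z_1\cdots Z_r=N^r,\qquad H(V)\lesssim Z_0.
\end{equation}

Divide $\G$ into $(\log N)^{O(1)}$ \emph{types} $\A$, according to $r$ and to the dyadic sizes of $h_1,\dots,h_r$ and $M(G)$. For a type $\A$, we write $M$ and $Z_\ell$ for the values at any one of its elements, and we choose $\theta\in[0,1]$ with $Z_0\sim N^{r\theta}$. The zero matrix is a type by itself, with $Z_0=M=1$ and $\theta=0$. Every $Y$ counted by $M(G)$ has entries $O(N)$, so
\begin{equation}\label{total}
|\A|\,M\lesssim N^{dj}.
\end{equation}

\begin{prop}\label{types}
For a type of rank $r$, put $c=j-r$. Then
$$
|\A|\preceq Z_0^d\prod_{\ell=1}^rZ_\ell^{\,r-\ell+2/\ell},\qquad M\preceq\prod_{\ell=1}^rZ_\ell^{\gamma_\ell},
$$
where $\gamma_\ell=c-1$ if $\ell\leq c-3$, and $\gamma_\ell=\frac{(\ell+c)^2}{4\ell}+16$ if $\ell\geq c-2$.
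\end{prop}

We will mostly use the following combination of these two bounds.

\begin{cor}\label{corW}
Let $s=j+a\leq2d+2$ with $0<a\leq s/3$. Put
$$
W=M\,(|\A|M)^{a/j},\qquad\psi=\phi-\Big(\frac a{12}-30\Big)s .
$$
Then $W\preceq N^{\theta ad+(1-\theta)\max(r(s-r-1),\,\psi)}$.
\end{cor}

\begin{proof}
By Proposition~\ref{types}, $W\preceq Z_0^{ad/j}\prod_{\ell\ge 1} Z_\ell^{w_\ell}$, where
$$
w_\ell=\frac sj\gamma_\ell+\frac aj\Big(r-\ell+\frac2\ell\Big).
$$
We have $Z_0^{ad/j}\lesssim N^{\theta ad}$ because $r\leq j$. By~\eqref{Z}, it remains to prove that $rw_\ell\leq\max(r(s-r-1),\psi)$.

If $\ell\leq c-3$, then $w_\ell\leq\frac sj(j-r-1)+\frac aj(r+1)=s-r-1$.

If $\ell\geq c-2$, we use $s/j\leq\frac32$ and $a/j\leq\frac12$ to get $w_\ell\leq F(\ell)+25$, where
$$
F(\ell)=\frac sj\Big(c+\frac{(\ell-c)^2}{4\ell}\Big)+\frac aj(r-\ell).
$$
This function is convex, and $F(c)=c+ar/j$ (as a limit if $c=0$). For $\ell=c-1$ or $c-2$ we have $F(\ell)\leq F(c)+3$. Hence $w_\ell\leq\max(F(c),F(r))+28$. Now
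$$
rF(r)=\frac{s(s-a)}4,\qquad rF(c)=rj-\frac{j-a}jr^2\leq\frac{j^3}{4(j-a)}\leq\frac{s^2}4-\frac{as}{12}.
$$
The last step is the inequality $(1-\alpha)^3\leq(1-2\alpha)(1-\alpha/3)$ for $\alpha=a/s\in[0,\frac13]$. So $rw_\ell\leq\frac{s^2}4-\frac{as}{12}+28s$, which is at most $\psi$ by~\eqref{phi}.
\end{proof}

\subsection{Proof of Proposition~\ref{types}}
We use two classical formulas.

\medskip\noindent
\underline{The number of matrices.} By the Minkowski--Siegel mass formula, as written in~\cite{CS}, a genus of positive definite integral forms with elementary divisors $g_1,\dots,g_r$ has mass
$$
\lesssim_{r,\epsilon}\Delta^\epsilon\prod_{i<k}(g_k/g_i)^{1/2}=\Delta^\epsilon\prod_\ell h_\ell^{\ell(r-\ell)/2}.
$$
Indeed, this product collects the cross terms of the local masses. The remaining local factors are $O_r(1)$ at each prime dividing $2\Delta$, and the other primes contribute $O_{r,\epsilon}(\Delta^\epsilon)$ in total. There are $O_{r,\epsilon}(\Delta^\epsilon)$ genera with given elementary divisors, and automorphism groups have order $O_r(1)$. Summing over $h_1,\dots,h_r$ in their dyadic ranges, the number of equivalence classes of $G_0$ occurring in $\A$ is
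$$
\preceq\prod_\ell h_\ell^{1+\ell(r-\ell)/2}=\prod_{\ell\ge 1} Z_\ell^{\,r-\ell+2/\ell}.
$$
Fix a representative $G_0$ of such a class. The $d$ columns of $P$ are vectors of length $O(N)$ in the lattice $(\Z^r,G_0)$, and they span it. So all its successive minima are $O(N)$, and it has $O(N^r\Delta^{-1/2})$ vectors of length $O(N)$. This leaves $O(Z_0^d)$ choices for $P$, and the first bound follows.

\medskip\noindent
\underline{The number of representations.} Let $\pp$ be a prime. For nonsingular $A\in\Sym_{r+c}(\Z_\pp)$ and $B\in\Sym_r(\Z_\pp)$, let $\alpha_\pp(A,B)$ be the density at $B$ of the random matrix $Y^TAY$. Here $Y$ is uniform in $\Z_\pp^{(r+c)\times r}$, and the density is relative to the Haar probability measure on $\Sym_r(\Z_\pp)$. It is constant on the $GL_r(\Z_\pp)$-orbit of $B$, which is open.

Siegel's theorem~\cite{S} (see also~\cite{K}) states that the weighted average, over the genus of $S$, of the number of representations of $G_0$ equals
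$$
C(S,r)\,\Delta^{(c-1)/2}\prod_\pp\alpha_\pp(S,G_0),
$$
each local factor being halved if $c=0$. The weight of $S$ in this average is a positive constant. For $\pp\nmid2\Delta\det S$, the local factor is $1+O(\pp^{-2})$ unless $c=2$. If $c=2$, it is $(1-\chi(\pp)/\pp)^{-1}(1+O(\pp^{-2}))$, where $\chi$ is the character of the field $\mathbb Q(\sqrt{-\Delta\det S})$. In both cases these primes contribute $O_\epsilon(\Delta^\epsilon)$ in total. Thus
$$
M\preceq\prod_{\pp|2\Delta\det S}\mu(S,G_0),\qquad\text{where}\quad \mu(A,B)=\frac{|\det A|_\pp^{r/2}}{|\det B|_\pp^{(c-1)/2}}\,\alpha_\pp(A,B).
$$
Keeping $c$ fixed, let $\mu^*(B)$ be the supremum of $\mu(A,B)$ over all $A$ whose size exceeds that of $B$ by $c$. For the empty matrix set $\mu^*=1$. We postpone the proof of the next lemma.

\begin{lem}\label{local}
Let $B$ be nonsingular of size $r$. With constants depending only on $r$ and $c$:
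\begin{itemize}
\item[(i)] If $B=B'\oplus B''$ with $B'$ unimodular, then $\mu^*(B)\lesssim\mu^*(B'')$.
\item[(ii)] $\mu^*(\pp B)\leq\pp^{(r+c)^2/8+2(r+c)}\mu^*(B)$.
\item[(iii)] If $r\leq c-3$, then $\mu^*(B)\lesssim|\det B|_\pp^{-(c-1)/2}$.
\end{itemize}
\end{lem}

Start from $G_0$, and repeat the following while the current matrix has size at least $\max(1,c-2)$. If it is divisible by $\pp$, divide it by $\pp$ and use (ii). Otherwise, split off its unimodular Jordan component and use (i). Part (i) is used at most $r$ times. For $\ell\geq c-2$, part (ii) is used in size $\ell$ exactly $v_\pp(h_\ell)$ times, where $v_\pp$ is the valuation. The final matrix is empty or satisfies (iii), and its determinant has valuation $\sum_{\ell\leq c-3}\ell\, v_\pp(h_\ell)$. Multiplying over $\pp$ and using the divisor bound,
$$
M\preceq\prod_{\ell\leq c-3}h_\ell^{\ell(c-1)/2}\prod_{\ell\geq c-2}h_\ell^{(\ell+c)^2/8+2(\ell+c)}.
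$$
In the second product $\ell+c\leq4\ell$, and the second bound follows. \qed

\subsection{Proof of Lemma~\ref{local}}
We drop the index $\pp$. Put $n=r+c$, and let $L=\Z_\pp^n$ with the bilinear form $A$.

\medskip\noindent
\underline{(i)} Write $Y=(Y',Y'')$, and condition on a value of $Y'$ for which $B_1=Y'^TAY'$ is unimodular. Then $L$ is the orthogonal sum of the span of $Y'$ and a lattice with Gram matrix $A'$, where $|\det A'|=|\det A|$. The coordinates $U$ and $Z$ of $Y''$ in these two summands are independent and uniform. The other blocks of $Y^TAY$ are $B_1U$ and $U^TB_1U+Z^TA'Z$, so their joint density at $(0,B'')$ is $\alpha(A',B'')$. Hence
$$
\alpha(A,B)\leq\alpha(A,B')\sup_{A'}\alpha(A',B'').
$$
The orbit of a unimodular matrix has measure $\gtrsim1$, uniformly in $\pp$. As the density is constant on this orbit, $\alpha(A,B')\lesssim1$. Since $|\det A|\leq1$, the claim follows.

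\medskip\noindent
\underline{(ii)} If $Y^TAY\equiv0\bmod\pp$, the columns of $Y$ reduce into a maximal totally isotropic subspace of $L/\pp L$. Write the preimage of such a subspace as $U\Z_\pp^n$. Then $U^TAU=\pp A_U$ with $A_U$ integral. The columns of $Y$ lie in this lattice with probability $|\det U|^r$, so
$$
\alpha(A,\pp B)\leq\sum_U|\det U|^r\,\pp^{r(r+1)/2}\,\alpha(A_U,B),
$$
with one term for each subspace. Since $|\det U|^2|\det A|=\pp^{-n}|\det A_U|$, this says exactly that $\mu(A,\pp B)\leq\sum_U\mu(A_U,B)$.

It remains to count the subspaces. They all contain the radical. For odd $\pp$, their number is $\prod_{i=0}^{h-1}(\pp^{i+\nu}+1)$, where $h\leq n/2$ is the Witt index of the nondegenerate quotient and $\nu\in\{0,1,2\}$. For $\pp=2$, the isotropic vectors form a subspace on which the form is alternating, and the same formula holds with $\nu=1$ and some $h\leq n/2$. In all cases the number is at most $\pp^{h(h+5)/2}\leq\pp^{n^2/8+2n}$.

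\medskip\noindent
\underline{(iii)} If $A=U^TA^+U$ with $U$ and $A^+$ integral, then $\alpha(A^+,B)\geq|\det U|^r\alpha(A,B)$, that is, $\mu(A^+,B)\geq\mu(A,B)$. So we may assume that $L$ is maximal among integral lattices. Write $A=A_0\oplus\pp A_1$ with $A_0$ unimodular. If $A_1$ had size at least $3$, Chevalley's theorem would give a primitive $x$ with $x^TA_1x\equiv0\bmod\pp$, and $L+\Z_\pp x/\pp$ would be integral. Hence $A_0$ has size $n_0\geq n-2\geq2r+1$. Adding an independent random matrix does not increase the supremum of a density. It is therefore enough to show that $\alpha(A_0,\cdot)\lesssim1$.

Let $\beta$ be the contribution to $\alpha(A_0,\cdot)$ of the matrices $Y$ of rank $r$ modulo $\pp$. For odd $\pp$, the map $Y\mapsto Y^TA_0Y$ is smooth modulo $\pp$ at these points. Its fibres contain $O(\pp^{n_0r-r(r+1)/2})$ such points modulo $\pp$, so $\beta\lesssim1$ by Hensel's lemma. For $\pp=2$, the map is a submersion on a compact set, and there are finitely many classes of $A_0$, so again $\beta\lesssim1$.

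Almost every $Y$ can be written uniquely as $Y_1U$, where $Y_1$ has rank $r$ modulo $\pp$, and $U$ runs over the nonsingular integral $r\times r$ matrices in Hermite normal form. Changing variables,
$$
\alpha(A_0,B)=\sum_U|\det U|^{n_0-r-1}\beta(U^{-T}BU^{-1})\lesssim\sum_U|\det U|^r=\prod_{i=1}^r\frac1{1-\pp^{-i}}\lesssim1. \qed
$$

\section{The counting argument: preliminaries}

Let $s=j+a$ be as in Corollary~\ref{corW}. The integer $j$ will be chosen in the last two sections.

\subsection{Truncation}
The coefficients with $|\widehat f_k|>2/\lambda$ satisfy $\sum|\widehat f_k|\leq\lambda/2$. Let $c_k$ be the remaining coefficients, and let $v$ be the corresponding solution. Then
\begin{equation}\label{trunc}
\sum|c_k|^2\leq1,\qquad|c_k|\leq2/\lambda,\qquad|v|>\lambda/2\ \text{ on }E_\lambda.
\end{equation}
Given frequencies $k_0,\dots,k_j$, let $\xi=\sum k_i$, let $Y$ be the matrix with rows $k_1-k_0,\dots,k_j-k_0$, and let
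$$
G=Y^TSY=(j+1)\sum k_ik_i^T-\xi\xi^T\in\G .
$$
Let $b_{\xi,G}$ be the sum of $c_{k_0}\cdots c_{k_j}$ over the tuples with given $\xi$ and $G$. Then $v^{j+1}=\sum_\A v_\A$, where
$$
v_\A=\sum_\xi\sum_{G\in\A}b_{\xi,G}\;e\Big(\xi\cdot x+t\,\frac{Q(\xi)+\langle Q,G\rangle}{j+1}\Big).
$$
Since $p=2j+2+2a$, the estimate~\eqref{level} follows once we show, for each type, that
\begin{equation}\label{defI}
I(\A):=\frac{\lambda^{2a}}T\int_0^T\!\!\int_{\T^d}|v_\A|^2\,dx\,dt\preceq N^\Phi.
\end{equation}

Let $\NN$ be the largest number of $G\in\A$ for which $\langle Q,G\rangle$ lies in a single interval of length $1/T$.

\begin{lem}\label{energy}
We have
$$
I(\A)\lesssim\NN\lambda^{2a}\sum_\xi\sum_{G\in\A}|b_{\xi,G}|^2\lesssim\NN\min\big(W,\ MN^{ay}\big).
$$
\end{lem}

\begin{proof}
Majorize $\mathbf 1_{[0,T]}$ by a function of integral $O(T)$ whose Fourier transform is supported in $[-1/T,1/T]$. The first inequality then follows from Parseval's identity in $x$ and Schur's test.

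The pair $(\xi,Y)$ determines the tuple, so $b_{\xi,G}$ is a sum of $O(M)$ terms. By Cauchy--Schwarz, $\sum|b_{\xi,G}|^2\lesssim M\nu$, where $\nu$ is the sum of $|c_{k_0}\cdots c_{k_j}|^2$ over the tuples with $G\in\A$. Clearly $\nu\leq1$. Summing over $k_0$ and $Y$ and using~\eqref{trunc}, we also get $\nu\lesssim|\A|M\lambda^{-2j}$. Therefore $\nu\leq\nu^{a/j}\lesssim(|\A|M)^{a/j}\lambda^{-2a}$.
\end{proof}

\subsection{Gram matrices in a short interval}

\begin{lem}\label{slab}
Fix an integer $m\geq1$. For generic $Q$, the following bounds hold for all types.
\begin{itemize}
\item[(i)] $\NN\preceq N^{2m-2}\big(1+|\A|^{1+1/m}/T\big)$.
\item[(ii)] If $r\leq d-1$ and $N^{dr(1+1/m)+1}\leq T$, then $\NN\lesssim Z_0^m$.
\item[(iii)] $\NN\preceq1+N^{d(d+1)-2}/T$.
\end{itemize}
\end{lem}

\begin{proof}
\underline{(i)} Let $\eta=N^{-\epsilon}|\A|^{-1-1/m}$. If $G^{(0)},\dots,G^{(m)}\in\A$ are affinely independent, the $m$ linear forms $Q\mapsto\langle Q,G^{(i)}-G^{(0)}\rangle$ are independent and have integer coefficients. They are all at most $\eta$ in size on a subset of $\Omega$ of measure $O(\eta^m)$. The union over all tuples has measure $O(N^{-m\epsilon})$, which is summable over types and dyadic $N$.

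So, for generic $Q$ and large $N$, the $G\in\A$ with $\langle Q,G\rangle$ in a given interval of length $\eta$ lie in an affine subspace $\Pi$ of dimension at most $m-1$. Such a subspace contains $O(N^{2m-2})$ integer matrices with entries $O(N^2)$. Covering an interval of length $1/T$ by intervals of length $\eta$ gives (i).

\medskip\noindent
\underline{(ii)} Since $r+1\leq d$, Proposition~\ref{types} and~\eqref{Z} give $|\A|\preceq N^{dr}$. Hence $\eta\geq1/T$ for small $\epsilon$ and large $N$, and the matrices to be counted lie in a single $\Pi$.

We first count their ranges. The range $V$ of $G$ has an integer Pl\"ucker vector of length $H(V)\lesssim Z_0$. This vector is a multiple of the wedge product $\bigwedge_IG$ of some set $I$ of $r$ columns of $G$. For each $I$, the polynomial map $(z,G)\mapsto z\bigwedge_IG$ sends $\R\times\Pi$ into an affine variety of dimension at most $m$ and degree $O(1)$. Such a variety has $O(Z_0^m)$ integer points of length $O(Z_0)$. So there are $O(Z_0^m)$ ranges.

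We now show that each range occurs at most once. Consider all differences $\rho=G-G'$, where $G,G'\in\G$ have a common range $V$ of dimension $r$. The space $V$ is spanned by integer vectors of length $O(N)$. So a reduced basis $\zeta_1,\dots,\zeta_r$ of $V\cap\Z^d$ satisfies $|\zeta_i|\lesssim N$ and $\prod|\zeta_i|\sim H(V)$. We can write $\rho=\sum\rho_{ik}\zeta_i\zeta_k^T$ with integers $\rho_{ik}=\rho_{ki}=O(N^2/(|\zeta_i||\zeta_k|))$. This gives $O((N^r/H(V))^{r+1})$ differences for each $V$.

By Schmidt's theorem~\cite{Sch}, there are $O(H^d)$ rational subspaces of height at most $H$. Summing over dyadic $H\lesssim N^r$, we find $\preceq N^{dr}$ differences in all. Each nonzero one satisfies $|\langle Q,\rho\rangle|\leq1/T$ on a subset of $\Omega$ of measure $O(1/T)$, and $N^{dr}/T\leq N^{-1}$. By Borel--Cantelli, for generic $Q$ and large $N$ none of them does.

\medskip\noindent
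\underline{(iii)} Taking differences, $\NN-1$ is at most the number of nonzero $\rho\in\Sym_d(\Z)$ with $|\rho|\lesssim N^2$ and $|\langle Q,\rho\rangle|\leq1/T$. The integral of this number over $\Omega$ is $\lesssim\sum(T|\rho|)^{-1}\lesssim N^{2D-2}/T$.
\end{proof}

Insert Lemma~\ref{slab}(i) into Lemma~\ref{energy}, using $W$ with the first term and $MN^{ay}$ with the second. By~\eqref{total} and~\eqref{defT}, we get for every $m\geq1$
\begin{equation}\label{crude}
I(\A)\preceq N^{2m-2}\Big(W+N^{\Phi+2+dj/m-a(d-y)}\Big).
\end{equation}

\section{The counting argument through heights: $s\geq1000\sqrt d$}

We prove case (B), so that $\Phi=\phi$ and $d$ is as large as we wish. Choose the integer $j$ so that $a=s-j$ satisfies $\frac{s^2}{1000d}\leq a<\frac{s^2}{1000d}+1$. Then
$$
1000\leq a\leq\frac s{200},\qquad ad\leq\frac{s^2}{500}\leq\psi\leq\phi-\frac{as}{20}.
$$
Corollary~\ref{corW} gives in particular
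\begin{equation}\label{WB}
W\preceq N^{r(s-r-1)}+N^{\phi-as/20}.
\end{equation}
Put
$$
\delta=2d+2-s>0,\qquad\kappa=\phi-d(s-d-1)\geq0 .
$$
Then $T=N^{ds-\phi-2}=N^{d(d+1)-\kappa-2}$, and~\eqref{phi} gives $\frac{\delta(\delta-2)}4\leq\kappa\leq\frac{(\delta-1)^2}4$.

Let $R=\min(j,d)$ and $m_0=\lfloor0.24\,s^2/R\rfloor$. We call the rank $r$ \emph{low} if $r\leq d-1$ and $dr(1+1/m_0)\leq ds-\phi-3$, and \emph{high} otherwise.

\subsection{Low rank}
Lemma~\ref{slab}(ii) gives $\NN\lesssim N^{\theta Rm_0}$. Moreover $ad+Rm_0\leq0.242\,s^2\leq\phi$. By Lemma~\ref{energy} and Corollary~\ref{corW},
$$
I(\A)\lesssim\NN W\preceq N^{\theta(ad+Rm_0)+(1-\theta)\phi}\leq N^\phi.
$$

\subsection{High rank, the case $\delta\leq\sqrt d$}
Here $\kappa\leq d/4$, $R=d$ and $m_0\geq0.9d$. Every $r\leq d-1$ is low, because
$$
dr(1+1/m_0)\leq d^2+0.2d\leq d(d+1)-\kappa-3.
$$
So $r=d$. Lemma~\ref{slab}(iii) gives $\NN\preceq N^\kappa$. Since $\kappa\leq as/20$, the bound~\eqref{WB} yields
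$$
I(\A)\preceq N^{\kappa+d(s-d-1)}+N^{\kappa+\phi-as/20}\lesssim N^\phi.
$$

\subsection{High rank, the case $\delta>\sqrt d$}
If $d-y\leq\kappa/\delta$, then~\eqref{level} is given by Proposition~\ref{high}. We may therefore assume that $d-y\geq(\delta-2)/4\geq\delta/5$. We apply~\eqref{crude} with $m=\lfloor s/100\rfloor$.

For the second term, $2m+dj/m\leq102d$. On the other hand,
$$
a(d-y)\geq\frac{s^2\delta}{5000\,d}\geq102d .
$$
Indeed, the middle quantity is at least $s^2/5000\geq200d$ if $s\leq d$, and at least $d^{3/2}/5000$ if $s\geq d$. So the second term is $O(N^\phi)$.

For the first term, let $\omega=s\delta/d$. Then $\omega\geq s$ if $s\leq d$, and $\omega\geq\delta$ if $s\geq d$. In both cases $\omega^2\geq s/2$. We claim that a high rank satisfies
$$
r-\frac{s-1}2\geq\frac\omega4-7 .
$$
If $r=d$, the left-hand side is $(\delta-1)/2$, and $\omega\leq2\delta$. If $r<d$, then $r/m_0\leq5$ and $\phi\leq s^2/4$ give $r\geq s-\frac{s^2}{4d}-6$. Hence $r-\frac s2\geq\frac{s(\delta-2)}{4d}-6$, which proves the claim.

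By~\eqref{phi}, and since $\omega$ is large, $\phi-r(s-r-1)\geq\omega^2/25\geq s/50\geq2m$. Also $as/20\geq2m$. So~\eqref{WB} gives $N^{2m}W\preceq N^\phi$. This proves~\eqref{defI}, and with it case (B).

\section{The counting argument through decoupling: $s\leq1000\sqrt d$}

We prove case (C), again for large $d$. If $y\geq3d/4$, then
$$
d(s-d-1)+(2d+2-s)(d-y)\leq\tfrac34ds-\tfrac12d(d+1)\leq0,
$$
and Proposition~\ref{high} gives~\eqref{level}. So assume that $y\leq3d/4$. Choose the integer $j$ so that $a=s-j$ satisfies
$$
5000\,d^{-1/4}\leq a<1+5000\,d^{-1/4}.
$$
Then $j\geq3$, $a\leq s/3$ and $ad\leq\Phi-20d^{3/4}$.

\subsection{The case $\theta\geq\frac14$}
Apply~\eqref{crude} with $m=\lceil d^{3/4}\rceil$. The second term is $O(N^\Phi)$, because
$$
2m+dj/m\leq1003\,d^{3/4}\leq a(d-y).
$$
For the first term, $\psi\leq\phi+30s$, so Corollary~\ref{corW} gives $W\preceq N^{\Phi-5d^{3/4}+30s}$. Since $s\leq1000\sqrt d$, we conclude that $N^{2m-2}W\preceq N^\Phi$.

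\subsection{The case $\theta<\frac14$}
By Proposition~\ref{types}, $|\A|\preceq N^{dj/4+j(j+1)}$. Since $\Phi\leq s^2/4+1.1d$ and $4\leq s\leq d/100$,
$$
|\A|^2/T\preceq N^{-ds/2+3s^2+1.1d+2}\leq1 .
$$
Lemma~\ref{slab}(i) with $m=1$ gives $\NN\preceq1$. Put $p_0=2j+2$ and $F(X,x)=\sum c_k\,e(k\cdot x+k^TXk)$. The numbers $b_{\xi,G}$ are the Fourier coefficients of $F^{j+1}$ on $[0,1]^{D+d}$. So Lemma~\ref{energy} yields
\begin{equation}\label{toF}
I(\A)\preceq\lambda^{2a}\|F\|_{L^{p_0}}^{p_0}.
\end{equation}

We now use the main theorem of Guo, Oh, Zhang and Zorin-Kranich~\cite{GOZZ}, for the system of all $D$ quadratic monomials. For $2\leq q\leq p_0$, it gives $\|F\|_{L^{p_0}}\preceq N^\Gamma\|c\|_{\ell^q}$, where
$$
\Gamma=\max_{\substack{0\le n\leq d\\ 0\le D'\leq D}}\Big[n\Big(1-\frac1{p_0}-\frac1q\Big)-\mathfrak d_{n,D'}\Big(\frac12-\frac1{p_0}\Big)-\frac{2(D-D')}{p_0}\Big].
$$
Here $\mathfrak d_{n,D'}$ is the least number of variables on which a $D'$-dimensional space of quadratic forms can depend, after restriction to an $n$-dimensional subspace and a linear change of variables. If $\mathfrak d_{n,D'}=l$, counting dimensions gives $2(D-D')\geq n(n+1)-l(l+1)$.

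Define $q\in[2,p_0]$ by $p_0/q=j+1-a$. Then
$$
p_0\Gamma\leq\max_{0\leq l\leq n\leq d}\big[n(s-n-1)-l(j-l-1)\big].
$$
The bracket is convex in $l$. It equals $n(s-n-1)$ at $l=0$, and $na$ at $l=n$. Hence $p_0\Gamma\leq\max(\phi,ad)\leq\Phi$. Finally, \eqref{trunc} gives $\|c\|_{\ell^q}^{p_0}\lesssim\lambda^{-p_0(1-2/q)}=\lambda^{-2a}$. So~\eqref{toF} implies $I(\A)\preceq N^\Phi$.

This proves case (C), and completes the proof of Proposition~\ref{ranges} and of Theorems~\ref{thm1} and~\ref{thm2}.

\end{document}
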